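\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\title{Singular solutions and radius--mass diagram of the static Einstein--Vlasov system with anisotropic ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the families of static, spherically symmetric solutions of the Einstein--Vlasov system generated by $f=\Phi(1-E/E_0)(L-L_0)_+^l$. Andr\'easson and Rein conjectured that each family traces a spiral in the radius--mass diagram, and proved this for isotropic ansatz functions. We treat all $l>-1/2$ and $L_0\ge0$, for $\Phi$ with a smooth power-type cut-off $\eta^k$. First, we show that the family converges to a singular solution as the redshift parameter $\kappa$ tends to infinity. Second, unless the radius diverges, we show that the radius--mass curve turns infinitely often around the values of that solution. It is a convergent continuous spiral except possibly in one explicit borderline case, which cannot occur for small $L_0$. For $L_0>0$ the spiral is not logarithmic: at distance $e^{-\kappa+o(\kappa)}$ from its centre it has made $e^{\kappa/(k+l+3)+o(\kappa)}$ turns. We obtain a lower bound of the same order for the number of shells separated by vacuum. The proofs rest on a generalized Emden-type transformation.
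\end{abstract}

\section{Introduction}
We consider static solutions of the Einstein--Vlasov system with metric $-e^{2\mu}d\tau^2+(1-2m/r)^{-1}dr^2+r^2d\Omega^2$ and distribution function
\begin{equation}\label{ansatz}
f=\Phi(1-E/E_0)\,(L-L_0)_+^l,\qquad l>-\tfrac12,\quad L_0\ge0 .
\end{equation}
Here $E$ is the particle energy, $L$ is the squared angular momentum, and $E_0$ is the cut-off energy. With $y=\log E_0-\mu$, the system reduces to
\begin{equation}\label{EV}
y_r=-\frac{m+4\pi r^3p}{r(r-2m)},\qquad m_r=4\pi r^2\rho
\end{equation}
(see \cite[Section 2]{AR}). The density and the radial pressure are given by
\[
4\pi r^2\rho=B(r)g(u),\qquad 4\pi r^2p=B(r)h(u),\qquad u=y-\tfrac12\log(1+L_0/r^2),
\]
where $B(r)=4\pi c_l\,r^{-2}(r^2+L_0)^{l+2}$ with a constant $c_l>0$, and
\[
g=I_{l+3/2}+I_{l+1/2},\qquad h=\frac{I_{l+3/2}}{2l+3},\qquad
I_j(u)=\int_1^\infty\Phi(1-e^{-u}\xi)(\xi^2-1)^j\,d\xi .
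\]
Our standing assumptions are the following.
\begin{enumerate}
\item[(A1)] $\Phi=0$ on $(-\infty,0]$ and $\Phi(\eta)=\eta^k\Phi_0(\eta)$ on $(0,1)$, where $\Phi_0\ge0$ is bounded and measurable, $k>-1$ and $k+l+\frac12>0$.
\item[(A2)] $\Phi_0$ is smooth on some interval $[0,\eta_0]$, and $\Phi_0(0)>0$.
\end{enumerate}
We put $n=k+l+\frac32>1$ and $N=2l+3>2$.

For $\kappa>0$, the \emph{regular solution} $(y_\kappa,m_\kappa)$ is the solution of \eqref{EV} with $y(0)=\kappa$ and $m(0)=0$. Its radius is $R(\kappa)=\sup\{r:\rho(r)>0\}$. If the radius is finite, the mass is $M(\kappa)=m_\kappa(R(\kappa))$, and the condition $\mu(\infty)=0$ fixes $E_0(\kappa)=e^{y_\kappa(\infty)}$. A solution on $(0,\infty)$ is called \emph{singular} if $y(r)\to\infty$ as $r\to0$.

\subsection{Singular solution in the isotropic case}
When $l=L_0=0$, \eqref{EV} describes a perfect fluid with $p/\rho\to1/3$ at high density. The limit $\kappa\to\infty$ is then governed by a hyperbolic focus of an autonomous planar system. Makino \cite{Mak} used this to prove that the radius--mass curve of a relativistic fluid star is asymptotically a logarithmic spiral; see also Heinzle, R\"ohr and Uggla \cite{HRU}. Andr\'easson and Rein \cite[Theorem 2]{AR} deduced the same for isotropic Vlasov matter. The associated self-similar solution also underlies the instability theorem of Had\v zi\'c, Lin and Rein \cite{HLR}. Newtonian spirals of King-type models were obtained by Ramming and Rein \cite{RaR2}.

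\subsection{Singular solution in the anisotropic case}
For $L_0=0$, Fj\"allborg, Heinzle and Uggla \cite{FHU} gave a dynamical systems formulation and criteria for finite radius. For $L_0>0$ the centre is surrounded by vacuum (Rein \cite{Rein}). Andr\'easson \cite{A07} proved that for large $\kappa$ the innermost shell is thin, is followed by vacuum, and has $2m/r$ close to $8/9$. The further shells were studied numerically in \cite{AR}. We determine the limit of the whole solution.

\begin{theorem}\label{thm1}
Assume (A1) and (A2). As $\kappa\to\infty$, $(y_\kappa,m_\kappa)$ converges locally uniformly on $(0,\infty)$ to a singular solution $(y_*,m_*)$. As $r\to0$,
\begin{align*}
&\frac{m_*}{r}\to\frac13,\qquad 4\pi r^2\rho_*\to\frac13,\qquad r^2p_*\to0&&\text{if }L_0>0,\\
&\frac{m_*}{r}\to\frac{N(N-1)}{3N^2+1}&&\text{if }L_0=0 .
\end{align*}
Either $R(\kappa)\to\infty$, or $\rho_*$ has bounded support and $R(\kappa)$ is bounded for large $\kappa$. The second alternative holds whenever $k<l+\frac32$.
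\end{theorem}

\begin{remark}
\begin{enumerate}
\item Condition (A2) holds for the polytropes used in \cite{AR} and for the King model; see the appendix.
\item For $L_0>0$, the matter near the centre concentrates on nearly circular light-like orbits. Small oscillations about this state have frequency of order $r^{-1/n}$ in the variable $\log r$, while their damping rate stays bounded. There is thus no limiting hyperbolic focus, and the argument of \cite{Mak} does not apply. Related oscillations about $m/r=1/3$ are described by Riojas \cite{Rio} for a null gas with small radial pressure.
\end{enumerate}
\end{remark}

\subsection{Application: the radius--mass diagram}
Andr\'easson and Rein \cite{AR} conjectured that the curve $(R(\kappa),M(\kappa))$ is a spiral for anisotropic ansatz functions too. To our knowledge the evidence has remained numerical. The computations also show that for $L_0>0$ the radius can jump when a new outer shell appears \cite{AR,AER}.

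We call a planar curve $\Gamma(\kappa)$, defined for large $\kappa$, a \emph{spiral with centre} $\Gamma_*$ if it is continuous and injective and
\[
\Gamma=\Gamma_*+d\,(\cos\varphi,\sin\varphi),\qquad 0<d(\kappa)\to0,\quad \varphi(\kappa)\to\infty,
\]
with $\varphi$ continuous. When $\rho_*$ has bounded support, let $R_*,M_*,E_*$ be the radius, mass and cut-off energy of the singular solution. Put
\[
\Psi_M(r)=\sqrt{(1-2M/r)(1+L_0/r^2)} .
\]
The next condition says that the exterior contains no circular orbit with $E=E_*$ and $L=L_0$.
\begin{enumerate}
\item[(ND)] $\Psi_{M_*}'(r)\ne0$ at every $r\ge R_*$ with $\Psi_{M_*}(r)=E_*$.
\end{enumerate}

\begin{theorem}\label{thm2}
Assume (A1), (A2), and that $R(\kappa)$ does not tend to infinity (for example, $k<l+\frac32$).
\begin{enumerate}
\item[(i)] The curve $(E_0(\kappa),M(\kappa))$ is a spiral with centre $(E_*,M_*)$. If $L_0>0$, then
\begin{equation}\label{rate1}
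\log d=-\kappa+o(\kappa),\qquad \log\varphi=\frac{\kappa}{k+l+3}+o(\kappa).
\end{equation}
If $L_0=0$, then
\begin{equation}\label{rate0}
\log d=-\frac{N\kappa}{N-1}+o(\kappa),\qquad
\varphi=\frac{\sqrt{N(N-1)(3N-1)-1}}{N-1}\,\kappa+o(\kappa).
\end{equation}
\item[(ii)] Under (ND), the curve $(R(\kappa),M(\kappa))$ is a spiral with centre $(R_*,M_*)$ and with the same asymptotics. Condition (ND) holds if $R_*^2>3L_0$. This inequality holds for $0\le L_0<L_1$, where $L_1>0$ depends only on $\Phi$ and $l$.
\item[(iii)] Whether or not (ND) holds, the vector $(R(\kappa)-R_*,M(\kappa)-M_*)$ has a polar angle which is continuous wherever $R$ is continuous and differs from the angle in (i) by less than $\pi$. Infinitely many regular solutions have mass $M_*$ and radius greater than $R_*$, and infinitely many have mass $M_*$ and radius less than $R_*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
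Assume (A1), (A2) and $L_0>0$. For the regular solution with parameter $\kappa$, the set $\{r:\rho(r)>0\}$ has at least $\exp\big(\frac{\kappa}{k+l+3}+o(\kappa)\big)$ connected components.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The infinite winding predicted in \cite{AR} holds for every $L_0$. If (ND) fails, we do not claim that $R(\kappa)$ is continuous or converges. We do not know whether (ND) ever fails.
\item For $L_0=0$ the mechanism is Makino's. The main work concerns $L_0>0$.
\item Theorem \ref{thm3} confirms the numerical observation in \cite{AR} that a single ansatz produces arbitrarily many peaks, and shows that they are separated by vacuum. For massless particles, Andr\'easson \cite{A21} constructed any number of shells around a black hole by placing them one outside another.
\end{enumerate}
\end{remark}

\begin{remark}[Strategy of the proofs]
We adapt an idea of Kikuchi and Kumagai \cite{KK} for the planar equation $-\Delta u=f(u)$ with superexponential $f$, where the usual Emden transformation also fails. Building on McLeod and McLeod \cite{MM}, they choose the unknown and the time variable to fit the singular solution, so that a Lyapunov function appears. They then derive the oscillation of the bifurcation curve from intersections of regular and singular solutions. Our transformation turns \eqref{EV} into the equation of a damped ball bouncing on a stiff floor. Each bounce is a shell; compare the successive bubbles found by Naimen \cite{Nai} in the planar problem. To obtain convergence and rates, we measure the energy relative to the singular solution and add a virial term, a standard device for damped oscillators.
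\end{remark}

Section \ref{s2} collects the properties of $g$ and $h$. Section \ref{s3} introduces the transformation and the energy estimates. Theorem \ref{thm1} is proved in Section \ref{s4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}
We write $a\asymp b$ if $a/b$ lies between two positive constants.

\begin{lemma}\label{lem-gh}
The functions $g$ and $h$ are $C^1$ and nondecreasing. They vanish for $u\le0$ and are positive for $u>0$. Moreover:
\begin{enumerate}
\item[(a)] $h'=g+h$ and $g\ge Nh$;
\item[(b)] $h(u)=u^{n+1}\chi(u)$ for small $u\ge0$, with $\chi$ smooth and positive;
\item[(c)] as $u\to\infty$, $h\asymp e^{(N+1)u}$, $g/h\to N$ and $g'/h\to N(N+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j>0$ and $k+j>0$, then $I_j\in C^1(\mathbb R)$ and $I_j'=(2j+1)I_j+2jI_{j-1}$; see \cite[Lemma 2.2]{RR} or \cite[(2.20)]{AR}. This gives the first assertions and (a). The substitution $\xi=1+(e^u-1)s$ yields
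\[
I_j=(e^u-1)^{j+1}(1-e^{-u})^k\int_0^1s^j(1-s)^k\,\Phi_0\big((1-e^{-u})(1-s)\big)\big(2+(e^u-1)s\big)^j\,ds,
\]
which proves (b). For $j>0$,
\[
e^{-(2j+1)u}I_j=\int_{e^{-u}}^1\Phi(1-\eta)(\eta^2-e^{-2u})^j\,d\eta
\]
has a positive finite limit as $u\to\infty$. Splitting the integral at $\xi=2$ gives $I_{l-1/2}\le C+I_{l+1/2}$ for large $u$. Now (c) follows from the formula for $I_j'$.
\end{proof}

With $x=m/r$ and $\theta=L_0/(r^2+L_0)$, system \eqref{EV} becomes
\begin{equation}\label{sys}
ru_r=\theta-\frac{x+Bh(u)}{1-2x},\qquad rx_r=Bg(u)-x .
\end{equation}
We consider it in the region $x<\frac12$, where its right-hand side is $C^1$. If $L_0>0$, the regular solution is flat up to the radius
\[
r_\kappa=\sqrt{L_0/(e^{2\kappa}-1)},\qquad\text{at which}\quad u=x=0 .
\]
If $L_0=0$, it is obtained near $r=0$ by the usual contraction argument \cite{RR,RaR1}. In both cases it depends continuously on $\kappa$.

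\section{Generalized Emden-type transformation}\label{s3}
\subsection{The transformed equation}
Put $b=1+2\theta$ and define a new time by $dt=b\,dr/r$, namely $t=\log(r^3/(r^2+L_0))$. A dot denotes $d/dt$. Set
\[
\Lambda(u,t)=\log(1+2Bh(u)),\qquad v=\dot u,\qquad \alpha=1-\frac{1-\dot b}{b},\qquad\beta=-\frac{\dot B}{B},
\]
and for $v<\frac12$ let
\[
\Pi(v)=2\log\frac{1-v}{1-2v},\qquad K(v)=\log\frac{(1-v)^2}{1-2v}.
\]
Then $\Pi'=2/((1-v)(1-2v))$ and $K'=v\Pi'$. The function $K$ is nonnegative and tends to infinity at both ends of $(-\infty,\frac12)$.

\begin{lemma}\label{lem-tr}
System \eqref{sys} is equivalent to
\begin{gather}
1-2v=\frac{e^{\Lambda}}{b(1-2x)},\label{vx}\\
\frac{d}{dt}\Pi(v)=-\Lambda_u+F,\qquad F=\frac{\alpha-2v+\beta(1-e^{-\Lambda})}{1-v}.\label{newton}
\end{gather}
Its solutions satisfy
\begin{equation}\label{energy}
\frac{d}{dt}(K+\Lambda)=\frac{v(\alpha-2v)}{1-v}-\beta(1-e^{-\Lambda})\frac{1-2v}{1-v},
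\end{equation}
and they extend to all larger $r$.
\end{lemma}

\begin{proof}
Identity \eqref{vx} is the first equation of \eqref{sys}. Since $g=h'-h$, we have $1-2Bg=e^\Lambda(1-\Lambda_u)$. The second equation therefore reads
\[
\frac{2\dot x}{1-2x}=\frac1b-(1-\Lambda_u)(1-2v).
\]
Differentiating the logarithm of \eqref{vx} and inserting this, we get
\[
-\frac{2\dot v}{1-2v}=(1-v)\Lambda_u+\Lambda_t-\alpha+2v .
\]
As $\Lambda_t=-\beta(1-e^{-\Lambda})$, this is \eqref{newton}, and \eqref{energy} follows.

The right-hand side of \eqref{energy} is at most $|\alpha|+2|\beta|$. Hence on a bounded time interval $\Lambda$ is bounded and $v$ stays in a compact subset of $(-\infty,\frac12)$. Then $u$ is bounded, and by \eqref{vx} $x$ stays in a compact subset of $(-\infty,\frac12)$.
\end{proof}

The derivation of \eqref{vx}--\eqref{energy} used only the relation $g=h'-h$, not the particular form of $\theta$, $B$ or $h$.

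\subsection{A Lyapunov function}
For the rest of this section let $L_0>0$. Put
\[
\sigma=\frac{2}{3n},\qquad \e(t)=a\,e^{\sigma t}.
\]
Since $r^2=(L_0e^t)^{2/3}(1+O(r^2))$, we can choose $a>0$ so that, as $t\to-\infty$,
\begin{equation}\label{coef}
2(n+1)\chi(0)B\e^n=\tfrac23+O(\e^n),\qquad \alpha=\tfrac23+O(\e^n),\qquad\beta=\tfrac23+O(\e^n).
\end{equation}
We measure a solution by $S=K(v)+\Lambda+|u|$, and we set $\cH=K(v)+\Lambda-\frac23u$.

\begin{proposition}\label{prop-lyap}
There are $\bar T\in\mathbb R$ and $c,C>0$ such that every solution with $S(t_0)\le1$ for some $t_0\le\bar T$ satisfies
\[
S(t)\le CS(t_0)e^{-c(t-t_0)}+C\e(t)\qquad\text{for }t_0\le t\le\bar T .
\]
\end{proposition}

\begin{proof}
Let $\bar T$ be sufficiently negative. For $u\ge4\e$ we have $Bh'(u)\ge1$ by \eqref{coef}, and also $h'\ge3h$. Hence $1+2Bh\le2Bh'$, that is, $\Lambda_u\ge1$. It follows that $u\le\Lambda+4\e$ for all $u$, and so
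\begin{equation}\label{coerc}
\tfrac16S-C\e\le\cH\le S .
\end{equation}
By \eqref{energy} and \eqref{coef},
\begin{equation}\label{Hdot}
\dot\cH=-\frac{4v^2}{3(1-v)}-\beta(1-e^{-\Lambda})\frac{1-2v}{1-v}+O(\e).
\end{equation}
Thus $\dot\cH\le C\e$, and $S\le C$ on $[t_0,\bar T]$. In particular $F$ and $\Pi(v)$ are bounded, $K\asymp v^2$, and
\[
\dot\cH\le-c(v^2+\Lambda)+C\e .
\]

Next, $\frac{d}{dt}(u\Pi)=v\Pi-u\Lambda_u+uF$. If $u\ge0$, we use $\Lambda_u\ge0$ and $u\le\Lambda+4\e$. If $u<0$, then $\Lambda=\Lambda_u=0$ and $F=\frac23+O(|v|+\e)$. In both cases
\[
\frac{d}{dt}(u\Pi)\le-\tfrac13|u|+C(v^2+\Lambda+\e).
\]
For a small fixed $\gamma>0$, the function $\mathcal L=\cH+\gamma u\Pi$ therefore satisfies $cS-C\e\le\mathcal L\le CS$ and $\dot{\mathcal L}\le-cS+C\e$. Since $\e$ is increasing, Gronwall's inequality gives the claim.
\end{proof}

\subsection{Equation of the remainder}
We call a $C^2$ function $\bar u$, defined near $t=-\infty$, a \emph{reference function} if $\bar u$ and $\bar v=\dot{\bar u}$ satisfy
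\[
\bar u/\e\to1,\qquad \bar v/\e\to\sigma,\qquad \dot{\bar v}\to0\qquad\text{as }t\to-\infty .
\]
A bar denotes evaluation at $(\bar u,\bar v)$. By \eqref{coef}, $\bar\Lambda\to0$ and $\bar\Lambda_u\to\frac23$. The residual of $\bar u$ is
\[
Y=\frac{d}{dt}\Pi(\bar v)+\bar\Lambda_u-\bar F .
\]
For a solution $u$ of \eqref{newton}, put
\begin{gather*}
z=u-\bar u,\qquad w=\Pi(v)-\Pi(\bar v),\qquad G=\Lambda_u-\bar\Lambda_u,\qquad \cV=zG,\\
\cK=\int_{\bar v}^v(\xi-\bar v)\Pi'(\xi)\,d\xi,\qquad \cU=\Lambda-\bar\Lambda-\bar\Lambda_uz,\qquad \cE=\cK+\cU .
\end{gather*}
In the next two lemmas $S+\e$ is assumed small, and $o(1)$ denotes a quantity that tends to zero uniformly as $S+\e\to0$. For instance,
\[
\cE=o(1),\qquad \cK=(1+o(1))\dot z^2,\qquad w=(2+o(1))\dot z .
\]

\begin{lemma}\label{lem-pot}
\begin{enumerate}
\item[(a)] $0\le\cU\le\cV\le C\cU$ and $|z|\le C(\cU+\sqrt{\e\cU})$. Moreover $G$ has the sign of $z$.
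\item[(b)] If $z\le0$, then $|G|\le C\sqrt{\cE/(\cE+\e)}$.
\item[(c)] For every $\eta>0$ there is $A>1$ such that, for $S+\e$ small enough,
\[
|\cV-2\cU|\le\eta\,\cU\quad\text{if }\cE\le\e/A,\qquad
\cV-\cU\le\eta\,\cE(1+\Lambda_u)\quad\text{if }\cE\ge A\e .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At points $\xi>0$ between $u$ and $\bar u$, both $\xi$ and $Bh(\xi)$ are small. Lemma \ref{lem-gh}(b) and \eqref{coef} give there
\begin{equation}\label{Lam}
\begin{gathered}
\Lambda_{uu}=\big(\tfrac{2n}3+o(1)\big)\e^{-n}\xi^{n-1},\\
\xi\Lambda_{uuu}=(n-1+o(1))\Lambda_{uu},\qquad
\Lambda_{uut}=\big(-\tfrac23+o(1)\big)\Lambda_{uu}.
\end{gathered}
\end{equation}
Also $\Lambda=0$ for $\xi\le0$. Integrating, we find with $W=u/\bar u$ that
\[
G=\big(\tfrac23+o(1)\big)(W_+^n-1),\qquad
\cU=\big(\tfrac23+o(1)\big)\,\e\Big(\frac{W_+^{n+1}-1}{n+1}-(W-1)\Big).
\]
The last bracket is asymptotic to $\frac n2(W-1)^2$ as $W\to1$, to $|W|$ as $W\to-\infty$, and to $W^{n+1}/(n+1)$ as $W\to\infty$. Together with the convexity of $\Lambda$ between $u$ and $\bar u$, this proves (a), (b) and the first part of (c).

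For the second part of (c), note that
\begin{equation}\label{VU}
\cV-\cU=\int_0^z\xi\,\Lambda_{uu}(\bar u+\xi,t)\,d\xi .
\end{equation}
If $z\le0$, this is at most $\bar u\bar\Lambda_u\le C\e$. If $z>0$, then $\cV\le z\Lambda_u$ and $z\le C\e(1+\cE/\e)^{1/(n+1)}$. Both bounds give the claim when $A$ is large.
\end{proof}

\begin{lemma}\label{lem-rel}
We have
\begin{align}
\dot w&=-G-\tfrac43\dot z+o(\sqrt\cE)-Y,\label{wdot}\\
\tfrac{d}{dt}(zw)&=2\cK-\cV+o(\cE)+O(|Y|\sqrt\cE).\label{vir}
\end{align}
For fixed $\gamma$, the function $\cE_\gamma=\cE+\gamma zw$ satisfies $\cE_\gamma=(1+o(1))\cE$ and
\begin{equation}\label{Eg}
\dot\cE_\gamma=-\big(\tfrac43-2\gamma\big)\cK-\gamma\cV-\sigma(\cV-\cU)+o(\cE)+O(|Y|\sqrt\cE).
\end{equation}
In particular,
\begin{equation}\label{E49}
\dot\cE_{4/9}=-\tfrac49\cE-\big(\tfrac49+\sigma\big)(\cV-\cU)+o(\cE)+O(|Y|\sqrt\cE)\le-\tfrac13\cE_{4/9}+CY^2 .
\end{equation}
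\end{lemma}

\begin{proof}
By Lemma \ref{lem-pot}(a), $|z|=o(\sqrt\cE)$ and $|\Lambda-\bar\Lambda|\le\cU+C|z|=o(\sqrt\cE)$. As a function of $(t,v,\Lambda)$, $F$ has $F_v=-\frac43+o(1)$ and bounded $F_\Lambda$. This proves \eqref{wdot}, \eqref{vir} and $zw=o(\cE)$. Since $\dot{\bar v}=o(1)$,
\[
\dot\cK=\dot z\dot w+\dot{\bar v}\,\big(\Pi'(\bar v)\dot z-w\big)=-G\dot z-\tfrac43\cK+o(\cE)+O(|Y|\sqrt\cE).
\]

To differentiate $\cU$, put $\bar\sigma=\bar v/\bar u=\sigma+o(1)$ and
\[
Z(\xi)=\Lambda_{ut}(\xi,t)+\bar\sigma\xi\Lambda_{uu}(\xi,t).
\]
From $\cU=\int_0^z[\Lambda_u(\bar u+\xi,t)-\Lambda_u(\bar u,t)]\,d\xi$ and \eqref{VU} we obtain
\[
\dot\cU=G\dot z-\bar\sigma(\cV-\cU)+\int_0^z\big[Z(\bar u+\xi)-Z(\bar u)\big]d\xi .
\]
The function $Z$ is continuous and vanishes for $\xi\le0$. For $\xi>0$, \eqref{Lam} gives
\[
Z'=\big(-\tfrac23+n\sigma+o(1)\big)\Lambda_{uu}=o(1)\Lambda_{uu}.
\]
So the last integral is $o(\cU)$. Adding $\dot\cK$, $\dot\cU$ and $\gamma$ times \eqref{vir} yields \eqref{Eg}. Finally, \eqref{E49} follows from $\cV\ge\cU$ and Young's inequality.
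\end{proof}

\section{Existence of singular solutions}\label{s4}
\subsection{The case $L_0>0$}
\begin{proposition}\label{prop-sing}
There is a solution $u_*$ of \eqref{newton} which is a reference function. The regular solutions converge to it locally uniformly, together with their first derivatives.
\end{proposition}

\begin{proof}
Try $\bar u=\e+a_1\e^2$. By Lemma \ref{lem-gh}(b), \eqref{coef} and $n>1$,
\[
\bar\Lambda_u=\tfrac23+\big(\tfrac{2n}3a_1+d_1\big)\e+o(\e),\qquad
\frac{d}{dt}\Pi(\bar v)-\bar F=-\tfrac23+d_2\e+o(\e),
\]
where $d_1$ and $d_2$ do not depend on $a_1$. We choose $a_1$ so that $Y=o(\e)$.

Let $u_j$ be the solution with data $(\bar u,\bar v)$ at time $-j$. Proposition \ref{prop-lyap} gives $S\le C\e$ on $[-j,\bar T]$. Hence Lemma \ref{lem-rel} applies on $[-j,T]$ for some $T$ independent of $j$. Since $\cE(-j)=0$, \eqref{E49} gives
\[
\cE(t)\le C\sup_{s\le t}Y(s)^2=o(\e(t)^2),
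\]
uniformly in $j$. A subsequence converges to a solution $u_*$ on $(-\infty,T]$ with the same bound. For this solution $\dot z=o(\e)$ and $z=o(\e^{3/2})$. Therefore $G\to0$, and $\dot w\to0$ by \eqref{wdot}. Thus $u_*$ is a reference function. It extends to all $t$ by Lemma \ref{lem-tr}.

From now on we take $\bar u=u_*$, so that $Y=0$. The regular solution starts at the time
\[
t_\kappa=t(r_\kappa)=-3\kappa+O(1)
\]
with $u=\Lambda=0$ and $v=\frac12-\frac1{2b}\in(0,\frac13)$. Hence $S(t_\kappa)\le\log\frac43<1$. By Proposition \ref{prop-lyap}, for each $\delta>0$ there are $T_0$ and $T$, independent of $\kappa$, such that
\begin{equation}\label{J}
S+\e\le\delta\qquad\text{on }J=[t_\kappa+T_0,T].
\end{equation}
For small $\delta$, \eqref{E49} gives $\cE(t)\le Ce^{-(t-t_\kappa-T_0)/3}$ on $J$. This proves convergence for $t\le T$. Continuous dependence on the data does the rest.
\end{proof}

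\subsection{The case $L_0=0$}
Here $t=\log r$, $u=y$, and $B$ is a multiple of $r^{N-1}$. As long as $u>0$, the pair $X=Bh(u)$, $x$ satisfies
\begin{equation}\label{Xx}
\dot X=X\Big(N-1-\nu\,\frac{x+X}{1-2x}\Big),\qquad \dot x=(\nu-1)X-x,
\end{equation}
where $\nu=h'(u)/h(u)\to N+1$ as $u\to\infty$. For $\nu\equiv N+1$, the only equilibrium with $X>0$ is
\[
(X_\circ,x_\circ)=\frac{N-1}{3N^2+1}\,(1,N).
\]
Its linearization, in the variables $((N+1)^{-1}\log X,\,x)$, is
\[
\mathsf A=\begin{pmatrix}-\frac{N-1}{N+1}&-\frac{1+2X_\circ}{(1-2x_\circ)^2}\\[2pt] N(N+1)X_\circ&-1\end{pmatrix}.
\]
The eigenvalues are $-\frac N{N+1}\pm i\omega$, with
\[
\omega=\frac{\sqrt{N(N-1)(3N-1)-1}}{N+1}>0,
\]
and the rotation is counterclockwise. Define $r_\kappa$ by $B(r_\kappa)h(\kappa)=x_\circ/4$. Then
\[
t_\kappa=\log r_\kappa=-\tfrac{N+1}{N-1}\kappa+O(1).
\]

\begin{proposition}\label{prop-0}
Let $\cO$ be a neighbourhood of $(X_\circ,x_\circ)$. There are $T_0$ and $T$ such that, for large $\kappa$, the regular solution lies in $\cO$ on $[t_\kappa+T_0,T]$. On $[t_\kappa,t_\kappa+T_0]$ it lies in a compact subset of $\{X>0,\ x<\frac12\}$ independent of $\kappa$, and $x(t_\kappa)\le x_\circ/2$. The regular solutions converge locally uniformly to a solution with $(X_*,x_*)\to(X_\circ,x_\circ)$ as $r\to0$.
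\end{proposition}

\begin{proof}
The system \eqref{Xx} with $\nu\equiv N+1$ is \eqref{sys} for the data $\theta\equiv\frac{N-1}{N+1}$, $B\equiv1$, $h=e^{(N+1)u}$ and $g=Nh$. For these data $\beta=0$ and $\alpha\in(0,1)$ is constant. In the corresponding time variable, \eqref{energy} gives
\[
\frac{d}{dt}(K+\Lambda-\alpha u)=-(2-\alpha)\frac{v^2}{1-v}.
\]
The function $\Lambda-\alpha u$ is strictly convex and tends to infinity as $|u|\to\infty$. By LaSalle's principle, the stable equilibrium $(X_\circ,x_\circ)$ attracts all of $\{X>0,\ x<\frac12\}$, uniformly on compact sets.

Now consider the regular solution for large $\kappa$. Since $u\le\kappa$ and $g(\kappa)\le2Nh(\kappa)$, for $r\le r_\kappa$ we have
\[
X\le\tfrac14x_\circ(r/r_\kappa)^{N-1},\qquad 0\le x\le\tfrac12x_\circ(r/r_\kappa)^{N-1}.
\]
As $x_\circ<\frac13$, integrating \eqref{sys} gives $u(r_\kappa)\ge\kappa-1$. So $(X,x)(t_\kappa)$ lies in a fixed compact subset of $\{X>0,\ x<\frac12\}$. While $(X,x)$ stays in such a set, $\dot u$ is bounded. Hence $\nu\to N+1$ uniformly on $[t_\kappa,t_\kappa+T_0]$ for each fixed $T_0$.

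We may take $\cO$ to be a small ellipse on whose boundary the field \eqref{Xx} points strictly inwards for all $\nu$ near $N+1$. By continuous dependence, the solution is in $\cO$ at time $t_\kappa+T_0$ for a suitable $T_0$ and all large $\kappa$. In $\cO$ we have $h(u)=X/B\ge cr^{1-N}$. So $\nu$ is as close to $N+1$ as we wish for $t\le T$, if $T$ is sufficiently negative. The solution thus stays in $\cO$ up to time $T$.

Let $D$ be the difference, in the variables $(u,x)$, of two solutions lying in $\cO$. Then $|D|\le C$. By the mean value theorem and Lemma \ref{lem-gh}(c),
\begin{equation}\label{focus}
\dot D=(\mathsf A+\mathsf B(t))D\qquad(t\le T),
\end{equation}
where $|\mathsf B|$ is arbitrarily small if $\cO$ is small and $T$ is sufficiently negative. For the regular solutions with parameters $\kappa'>\kappa$, this gives $|D(t)|\le Ce^{-c(t-t_\kappa)}$ on $[t_\kappa+T_0,T]$. So the regular solutions converge for $t\le T$, and then for all $t$ by Lemma \ref{lem-tr} and continuous dependence. The limit has the stated behaviour at $r=0$ because $\cO$ is arbitrary.
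\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The convergence is contained in Propositions \ref{prop-sing} and \ref{prop-0}, and so is the behaviour at $r=0$ when $L_0=0$. For $L_0>0$ we have $u_*,v_*,\Lambda\to0$, $\Lambda_u\to\frac23$ and $b\to3$ as $r\to0$. Hence $y_*\to\infty$, $Bh(u_*)\to0$ and $Bg(u_*)\to\frac13$, while $x_*\to\frac13$ by \eqref{vx}.

Since $m_*>0$, the function $y_*$ is strictly decreasing. If $y_*(r_1)<0$ for some $r_1$, then $y_\kappa(r_1)<0$ for large $\kappa$. All these solutions are then vacuum on $[r_1,\infty)$.

Suppose instead that $y_*>0$ everywhere. Integrating $(y_*)_r\le-m_*(1)/r^2$ from $r\ge1$ to infinity gives $y_*\ge c/r$. Therefore $u_*\ge y_*/2>0$ for large $r$, and consequently $R(\kappa)\to\infty$. We show that $k\ge l+\frac32$ in this case, following the argument of \cite{RaR1}. For large $r$,
\[
m_*(r)\ge\int_{r/2}^rBg(u_*)\,ds\ge cr^{2l+3}y_*(r)^n .
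\]
Thus $(y_*)_r\le-cr^{2l+1}y_*^n$, which gives $y_*^{n-1}\le Cr^{-2l-2}$. Comparing with $y_*\ge c/r$, we get $n-1\ge2l+2$, that is, $k\ge l+\frac32$.
\end{proof}

\section{Intersection result and proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s5}
Put $D_\kappa(r)=(u_\kappa-u_*,\,x_\kappa-x_*)$. By uniqueness for \eqref{sys}, this vector never vanishes. For large $\kappa$, its second component is negative at $r_\kappa$. Let $\varphi_\kappa(r)$ be its continuous polar angle, normalized by $\varphi_\kappa(r_\kappa)\in(-\pi,0)$. It is continuous in $(\kappa,r)$.

\begin{proposition}\label{prop-int}
For each fixed $r_1>0$, the quantities $d=|D_\kappa(r_1)|$ and $\varphi=\varphi_\kappa(r_1)$ satisfy \eqref{rate1} if $L_0>0$, and \eqref{rate0} if $L_0=0$.
\end{proposition}

\begin{proof}
Between any two fixed radii, $D_\kappa$ solves a linear system whose coefficients are bounded uniformly for large $\kappa$. So $\log|D_\kappa|$ and $\varphi_\kappa$ change by $O(1)$ there. It therefore suffices to prove, for each small $\eta>0$, the estimates with errors $O(\eta\kappa)+O_\eta(1)$ at some time $T=T(\eta)$.

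Let $L_0=0$. By Proposition \ref{prop-0}, $|D_\kappa(r_\kappa)|\asymp1$, and the coefficients are also uniformly bounded on $[t_\kappa,t_\kappa+T_0]$. On $[t_\kappa+T_0,T]$ we use \eqref{focus} with $|\mathsf B|\le\eta$. In positively oriented linear coordinates in which $\mathsf A$ is in normal form, the logarithm of the length has derivative $-\frac N{N+1}+O(\eta)$, and the angle has derivative $\omega+O(\eta)$. Integration gives \eqref{rate0}.

Let $L_0>0$. At a zero of $z=u_\kappa-u_*$, \eqref{vx} shows that $\dot z$ is nonzero and has the sign opposite to that of $x_\kappa-x_*$. So $D_\kappa$ always crosses the vertical axis counterclockwise. Up to a bounded error, its angle at time $T$ equals $\pi$ times the number of zeros of $z$ in $[t_\kappa,T]$. We choose $\delta$ in \eqref{J} so small that Lemma \ref{lem-pot}(c) applies and all the terms $o(1)$ of Lemma \ref{lem-rel} are at most $\eta$ on $J$. Throughout, $\kappa$ is large.

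\textbf{(Step 1).} We first treat $[t_\kappa,t_\kappa+T_0]$. There $S\le C$, so \eqref{coerc} and \eqref{Hdot} give $\dot\cH\ge-C\cH-C\e$. As $\kappa\to\infty$ we have $\cH(t_\kappa)\to\log\frac43$, while $\e\to0$ and $\cE-\cH\to0$ uniformly on this interval. Hence
\[
c_\eta\le\cE\le C\qquad\text{on }[t_\kappa,t_\kappa+T_0].
\]
At a zero of $z$ we have $\cU=0$, so $|w|\ge c_\eta$. While $z\le0$ we have $0\le\Lambda_u\le C$, so $|\dot w|\le C$ by \eqref{newton}. Since $w$ has opposite signs at consecutive zeros, each negative nodal interval of $z$ has length at least $c_\eta$. Thus $z$ has $O_\eta(1)$ zeros in this interval.

\textbf{(Step 2).} We determine the size of $\cE$ on $J$. By Lemmas \ref{lem-pot} and \ref{lem-rel},
\begin{equation}\label{two}
-C\le\frac{d}{dt}\log\cE_{4/9}\le-\frac13\qquad\text{on }J .
\end{equation}
The ratio $\cE_{4/9}/\e$ is therefore decreasing. As $\kappa\to\infty$, it tends to infinity at the left end of $J$ and to zero at the right end. Let $t_c$ be the time at which it equals $1$. By \eqref{two}, there is $T_1=T_1(\eta)$ such that $\cE\ge A\e$ for $t\le t_c-T_1$ and $\cE\le\e/A$ for $t\ge t_c+T_1$.

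For $t\le t_c-T_1$, Lemma \ref{lem-pot}(c) and \eqref{E49} give
\[
\frac{d}{dt}\log\cE_{4/9}=-\frac49+O\big(\eta(1+\Lambda_u)\big).
\]
By \eqref{newton}, $\int_J\Lambda_u\,dt\le C(1+|J|)=O(\kappa)$. With Step 1 we obtain
\[
\log\cE(t_c)=-\tfrac49(t_c-t_\kappa)+O(\eta\kappa)+O_\eta(1).
\]
The left-hand side equals $\sigma t_c+O(1)$, and $t_\kappa=-3\kappa+O(1)$. Hence
\begin{equation}\label{tc}
t_c=-\frac{6n}{2n+3}\,\kappa+O(\eta\kappa)+O_\eta(1).
\end{equation}

For $t\ge t_c+T_1$ we have $\cV=(2+O(\eta))\cU$. Taking $\gamma=\frac13-\frac\sigma4$ in \eqref{Eg}, we find
\[
\frac{d}{dt}\log\cE_\gamma=-\frac23-\frac\sigma2+O(\eta).
\]
Since $\frac23+\frac{3\sigma}2=\frac{2n+3}{3n}$, it follows from \eqref{tc} that
\[
\log\cE(T)=\Big(\frac23+\frac{3\sigma}2\Big)t_c+O(\eta\kappa)+O_\eta(1)=-2\kappa+O(\eta\kappa)+O_\eta(1).
\]
At the fixed time $T$ we have $\cE\asymp|D_\kappa|^2$. This proves the estimate for $d$.

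\textbf{(Step 3).} We bound the number of zeros in $J$ from above. Put $\e_c=\e(t_c)$. As $2n+3=2(k+l+3)$, \eqref{tc} gives
\begin{equation}\label{ec}
\log\e_c^{-1/2}=\frac{\kappa}{k+l+3}+O(\eta\kappa)+O_\eta(1).
\end{equation}
Since $\cE_{4/9}$ decreases and $\e$ increases, $\cE+\e\ge c\e_c$ on $J$.

Let $I\subset J$ be a negative nodal interval of $z$ with $|I|\le1$. By \eqref{two}, $\cE$ varies on $I$ by at most a bounded factor. Across $I$, the function $w$ increases by at least $c\sqrt\cE$. By \eqref{wdot} and Lemma \ref{lem-pot}(b),
\[
|\dot w|\le C\sqrt{\cE/(\cE+\e)}\le C\sqrt{\cE/\e_c}\qquad\text{on }I.
\]
Hence $|I|\ge c\sqrt{\e_c}$, and $z$ has at most $C\kappa\,\e_c^{-1/2}$ zeros in $J$.

\textbf{(Step 4).} We bound the number of zeros from below. Fix $C_1$ such that $\cU\le C_1\e$ whenever $0\le u\le u_*$. By \eqref{two}, there is a constant $T_2$ such that on $J_c=[t_c-T_2-1,\,t_c-T_2]\subset J$ we have
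\[
\cE>C_1\e,\qquad \cE\asymp\e\asymp\e_c,\qquad |z|\le C\e_c,\qquad |w|\le C\sqrt{\e_c}.
\]
Let $I\subset J_c$ be an interval on which $z\neq0$. Then $G$ has one sign on $I$, so \eqref{wdot} gives $\int_I|G|\,dt\le C\sqrt{\e_c}$. Therefore
\[
\int_I\cU\,dt\le\int_I\cV\,dt\le C\e_c^{3/2}.
\]
By \eqref{vir}, $\frac{d}{dt}(zw)\ge\cE-3\cV$. Integrating this, we get $\int_I\cE\,dt\le C\e_c^{3/2}$, that is, $|I|\le C\sqrt{\e_c}$. Thus $z$ changes sign at least $c\,\e_c^{-1/2}$ times in $J_c$. Together with Steps 1 and 3 and \eqref{ec}, this proves the estimate for $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider the nodal intervals of $z$ inside $J_c$. On a positive one, $u_\kappa>u_*>0$. On a negative one, at the minimum of $z$ we have $\cK=0$. There $\cU=\cE>C_1\e$, and hence $u_\kappa<0$. So the set $\{\rho>0\}=\{u_\kappa>0\}$ has at least $c\,\e_c^{-1/2}$ components. The theorem follows from \eqref{ec}.
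\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) As in the proof of Theorem \ref{thm1}, fix $r_1$ such that $y_*(r_1)<0$ and $y_\kappa(r_1)<0$ for large $\kappa$. In the exterior vacuum region,
\begin{equation}\label{ext}
x=M/r,\qquad e^u=E_0/\Psi_M(r),\qquad\text{and}\quad E_0<1 .
\end{equation}
The map $(u,x)(r_1)\mapsto(E_0,M)$ is smooth and injective, and has positive Jacobian. Near the point $(u_*,x_*)(r_1)$, such a map changes the logarithm of the distance and the continuous polar angle by bounded amounts. The curve is injective by uniqueness for \eqref{sys}. Now (i) follows from Proposition \ref{prop-int}.

(ii) For the regular and the singular solutions alike, we claim that
\begin{equation}\label{R}
R=\sup\{r>2M:\Psi_M(r)<E_0\},\qquad \Psi_M(R)=E_0 .
\end{equation}
Indeed, $u(R)=0$ and $u\le0$ on $[R,\infty)$, so \eqref{ext} gives $\Psi_M\ge E_0$ there, with equality at $R$. Suppose that $\Psi_M\ge E_0$ also held on a left neighbourhood of $R$. Then \eqref{ext} would solve \eqref{sys} on that neighbourhood. By uniqueness the solution would be vacuum there, contrary to the definition of $R$.

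Under (ND), we have $\Psi_{M_*}'(R_*)>0$ and $\Psi_{M_*}>E_*$ on $(R_*,\infty)$. Also $\Psi_{M_*}(\infty)=1>E_*$. By the implicit function theorem, \eqref{R} defines $R$ near $(E_*,M_*)$ as a smooth function of $(E_0,M)$ with $\partial R/\partial E_0>0$. Hence $(E_0,M)\mapsto(R,M)$ is a local diffeomorphism with positive Jacobian, and the spiral in (i) carries over.

The derivative $\Psi_M'(r)$ has the sign of
\[
M-\frac{L_0r}{r^2+3L_0},
\]
and this expression is nondecreasing for $r^2\ge3L_0$. Let $R_*^2>3L_0$. By \eqref{R}, $\Psi_{M_*}'>0$ somewhere in $(\sqrt{3L_0},R_*)$. Therefore $\Psi_{M_*}'>0$ on $[R_*,\infty)$, and (ND) holds.

It remains to exclude $R_*^2\le3L_0$ for small $L_0>0$. We use Andr\'easson's theorem \cite{A08}: a regular static, spherically symmetric solution with $\rho,p\ge0$ and $p+2p_T\le\rho$, where $p_T$ is the tangential pressure, satisfies $2m/r\le8/9$. Vlasov matter meets these conditions, so $x_*\le4/9$ by Theorem \ref{thm1}.

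Suppose that $R_*^2\le3L_0$. From $\Psi_{M_*}'(R_*)\ge0$ we get $M_*\ge R_*/6$. From $1>E_*^2\ge(1+L_0/R_*^2)/9$ we get $R_*^2>L_0/8$. Hence $B\le CL_0^{l+1}$ on $[R_*/3,R_*]$, with $C$ depending only on $l$. For $L_0<L_1(\Phi,l)$ we thus have $Bh(6)\le Bg(6)\le1/100$ on this interval.

As long as $u_*\le6$, \eqref{sys} gives $r(u_*)_r\ge-9(\frac49+\frac1{100})>-5$. Integrating backwards from $u_*(R_*)=0$, we see that $u_*\le5\log3<6$ on the whole interval. Consequently
\[
m_*(R_*/3)\ge\frac{R_*}6-\frac{2R_*}{300}=0.16\,R_* .
\]
So $x_*(R_*/3)\ge0.48>4/9$, a contradiction.

(iii) By \eqref{R}, $R$ is a strictly increasing function of $E_0$ when $M$ is fixed. So whenever $M(\kappa)=M_*$, the numbers $R(\kappa)-R_*$ and $E_0(\kappa)-E_*$ have the same nonzero sign. The vectors $(R-R_*,M-M_*)$ and $(E_0-E_*,M-M_*)$ are therefore nonzero and never point in opposite directions. The first has a unique polar angle within distance less than $\pi$ of the angle $\varphi$ in (i), and this angle is continuous wherever $R$ is. Finally, $\varphi$ passes through every large multiple of $\pi$. At the even multiples $M=M_*$ and $R>R_*$, and at the odd ones $M=M_*$ and $R<R_*$.
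\end{proof}

\appendix
\section{Examples of ansatz functions}
The following functions, given for $\eta>0$, satisfy (A1) and (A2).
\begin{enumerate}
\item[(i)] The polytropes $\Phi=\eta^k$ with $k>-1$ and $k+l+\frac12>0$. Theorem \ref{thm2} applies whenever $k<l+\frac32$. For the values $k=0$, $l=\frac32$, $L_0>0$ used in \cite{AR}, the number of turns is $e^{2\kappa/9+o(\kappa)}$.
\item[(ii)] The King model $\Phi=e^\eta-1$, for which $k=1$, and the Woolley model $\Phi=e^\eta$, for which $k=0$. Theorem \ref{thm2} applies for all $l>-\frac12$ and $L_0\ge0$.
\end{enumerate}

\end{document}
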